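\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proc}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gp}{\mathfrak p}
\newcommand{\sla}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
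\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\LARGE\bf THE LENGTH OF COMPLETE\\[4pt] DISASSEMBLINGS OF LIE ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.}
To disassemble a Lie algebra completely is to split its bracket into mutually compatible brackets, to split these again, and so on, until only dyons and triadons remain. Vinogradov proved that this is possible over $\R$ and over algebraically closed fields of characteristic zero. He asked whether a universal constant bounds the number of steps. We give a negative answer in two settings. First, over a field of iterated Laurent series every finite-dimensional Lie algebra can be completely disassembled, but simple Lie algebras require arbitrarily many steps. Second, for graded complex Lie algebras of dimension at most $n$, the largest number of steps required has order exactly $\log n$. We also prove the disassembling theorem over algebraically closed fields of every characteristic. For ungraded complex Lie algebras we lower the known linear bound to a logarithmic one, but do not decide whether a constant suffices.

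\tableofcontents

\section{Introduction}

Two Lie brackets on a vector space are \emph{compatible} if their sum is a Lie bracket. The notion comes from Magri's theory of bi-Hamiltonian systems \cite{Mag}. Vinogradov \cite{V1} used it to regard a Lie algebra as a compound object, whose constituents are mutually compatible brackets that add up to the given one. The constituents may be compound in their turn. His main theorem says that, over $\R$ or an algebraically closed field of characteristic zero, the process can be made to end with \emph{lieons}. Up to an abelian summand, a lieon is either the non-abelian $2$-dimensional Lie algebra (a \emph{dyon}) or the $3$-dimensional Heisenberg algebra (a \emph{triadon}).

The least number of steps in such a process will be called the \emph{length} of the Lie algebra. Vinogradov's procedure bounds the length of an $n$-dimensional algebra by $n+\mathrm{const}$. However, he found that the classical simple algebras have length at most four in all dimensions. This led him to ask, in Section 8 of \cite{V1}, whether one constant bounds the length of all Lie algebras. In the same section he proposed to develop the theory for graded Lie algebras and over other ground fields, including fields of positive characteristic. The sequel \cite{V2} studies one-step assemblings from lieons written in a fixed basis. We know of no earlier lower bound for the length that tends to infinity.

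Our main result is that the length can be unbounded even where the disassembling theorem holds without exception. Let
$$
K_0=\bigcup_{j\ge1}\C((t_1))\cdots((t_j)).
$$
We prove that \emph{every Lie algebra over $K_0$ can be completely disassembled, and that the lengths of simple Lie algebras over $K_0$ are unbounded} (Theorem \ref{main}). The examples are forms of $\sla_{3^r}$ defined by tensor products of $r$ symbol algebras. No restriction is placed on the disassemblings. A step may have any number of constituents, and these need not be contractions of the algebra being split.

For graded Lie algebras we determine the order of growth. \emph{The largest length of a graded complex Lie algebra of dimension at most $n$ lies between $\lfloor\log_9(n+1)\rfloor$ and $3\log_2n+5$} (Theorem \ref{graded}). The upper bound includes the trivial grading. Its proof uses no representation theory of simple algebras, and it also shows that \emph{complete disassemblings exist over every algebraically closed field, of any characteristic} (Theorem \ref{upper}).

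These results do not settle Vinogradov's question for ungraded Lie algebras over $\C$ or $\R$. Over $\C$ we obtain only the logarithmic upper bound.

Several tools are borrowed. The splitting of a bracket by a cyclic grading is due to Golubchik and Sokolov \cite{GS}, and was developed by Panyushev and Yakimova \cite{PY}. Panasyuk \cite{Pan} studies pencils of brackets with a semi-simple member through their degenerate members and Killing forms. Orders, and sheaves of Lie algebras without cohomology on curves, are familiar from the classical Yang--Baxter equation \cite{St,AB}. We use such sheaves to show that a simple subalgebra of large Schur index cannot be destroyed in one step.

Section \ref{prel} fixes the terminology and recalls the elementary disassemblings of \cite{V1}. Section \ref{closed} contains the existence theorem and the upper bound. The graded lower bound is proved in Section \ref{grsec}. Section \ref{laurent} is devoted to the main theorem, and Section \ref{problems} lists some open questions.

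\section{Preliminaries}\label{prel}

All Lie algebras are finite-dimensional.

\subsection{Length}
A Lie algebra structure on an $n$-dimensional space $V$ is an element $\mu\in\Hom(\Lambda^2V,V)$ satisfying the Jacobi identity. We write $\g_\mu$ for the resulting algebra. The Jacobi identity is quadratic. Hence structures $\mu_1,\dots,\mu_s$ are mutually compatible if and only if their linear span consists of Lie structures. We call such a span a \emph{linear system}.

The lieons are the non-zero decomposable tensors $\xi\wedge\eta\otimes v$, where $\xi,\eta\in V^*$ and $v\in V$. A structure is a lieon if and only if it becomes one over an extension of the ground field.

\begin{defi}
Lieons and the zero structure have \emph{length} $0$. A structure has length at most $j+1$ if it is a sum of mutually compatible structures of length at most $j$. The length is denoted by $\ell(\mu)$ or $\ell(\g_\mu)$, and may be infinite.
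\end{defi}

Thus $\ell(\mu)$, for $\mu\ne0$, is the least length of the scheme of a complete disassembling in the sense of \cite[Section 5.1]{V1}. It does not increase under extension of the ground field.

Suppose that $V=\bigoplus V_\gamma$ is graded by an abelian group $\Gamma$. A structure is \emph{graded} if $[V_\alpha,V_\beta]\subset V_{\alpha+\beta}$. The \emph{graded length} $\ell_\Gamma$ is defined as above, using graded structures only. Clearly $\ell\le\ell_\Gamma$, with equality for $\Gamma=0$.

\subsection{Elementary disassemblings}
For a subspace $I$, we denote by $|I|$ the same space with the zero bracket. The following facts are essentially those of \cite[Section 5]{V1}. They hold over any field.

\begin{lem}\label{elem}
Let $\g$ be a graded Lie algebra, and let all subspaces below be graded.
\begin{enumerate}
\item If $[\g,[\g,\g]]=0$, then $\ell_\Gamma(\g)\le1$.
\item If $\g=\h\ltimes I$, then $\g$ is the sum of the compatible structures $\h\ltimes|I|$ and $|\h|\oplus I$.
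\item If $I$ is an abelian ideal, then $\g$ is the sum of a structure isomorphic to $\g/I\ltimes I$ and a compatible structure as in \emph{(1)}.
\item If $\g$ is solvable, then $\ell_\Gamma(\g)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $V=X\oplus[\g,\g]$. Every map $\Lambda^2X\to[\g,\g]$ is a Lie structure, so it suffices to expand the bracket in a homogeneous basis. In (2) the two summands and their sum are Lie structures. For (3), write $V=X\oplus I$ and subtract the component $\Lambda^2X\to I$ of the bracket.

For (4), choose a graded hyperplane $I\supset[\g,\g]$ and a complementary graded line $\h$, and apply (2). Every operator on $|I|$ defines a Lie structure $\h\ltimes|I|$. Expansion in matrix units therefore shows that the first summand has length at most $1$. The second is treated by induction on the dimension.
\end{proof}

\section{Disassembling over algebraically closed fields}\label{closed}

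\subsection{Nilpotent algebras}

\begin{lem}\label{nilp}
Over any field, a graded nilpotent Lie algebra of class $c\ge1$ has graded length at most $\lceil\log_2c\rceil$.
\end{lem}

\begin{proof}
For $c\le2$ use Lemma \ref{elem}(1). Let $c>2$, let $\g=\g^1\supset\g^2\supset\cdots$ be the lower central series, and put $h=\lfloor c/2\rfloor$. The ideal $I=\g^{h+1}$ is abelian. The quotient $\g/I$ has class at most $h$, and any product of $c-h$ adjoint operators annihilates $I$. So $\g/I\ltimes I$ has class at most $\lceil c/2\rceil$. Apply Lemma \ref{elem}(3) and induction.
\end{proof}

\subsection{Reduction to the component of degree zero}
Let $\nu$ be a graded structure and $\phi:\Gamma\to\R/\Z$ a homomorphism. For $x\in V_\gamma$, let $a(x)\in[0,1)$ represent $\phi(\gamma)$. For homogeneous $x,y$ put
$$
\nu'(x,y)=\begin{cases}\nu(x,y)&\text{if }a(x)+a(y)<1,\\0&\text{otherwise,}\end{cases}
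\qquad\nu''=\nu-\nu'.
$$
When $\nu$ is replaced by $\nu'+t\nu''$, each term of the Jacobi identity for $x,y,z$ is multiplied by $t^{\lfloor a(x)+a(y)+a(z)\rfloor}$. Hence $\nu'$ and $\nu''$ are compatible Lie structures. This is the periodic splitting of \cite{GS,PY}.

The positive function $1-a$ is additive on non-zero $\nu''$-brackets, so $\nu''$ is nilpotent. The function $a$ is additive on non-zero $\nu'$-brackets. So the span $V_+$ of the homogeneous vectors with $a>0$ is a nilpotent ideal of $\nu'$.

\begin{proc}\label{reduce}
Let $\g$ be a graded Lie algebra of dimension $n\ge2$ over any field, and let $M=\bigoplus_{\gamma\ne0}\g_\gamma$. Then
$$
\ell_\Gamma(\g)\le2\log_2n+3+\max\{\ell_\Gamma(\g_0\ltimes|M|),\,\lceil\log_2n\rceil\}.
$$
In particular, $\ell_\Gamma(\g)<\infty$ if $\g_0$ is solvable.
\end{proc}

\begin{proof}
We may assume that $\Gamma$ is finitely generated. For a subgroup $\Sigma$ put $V_\Sigma=\bigoplus_{\gamma\in\Sigma}V_\gamma$. Say that a graded structure has \emph{type $\Sigma$} if the sum $\n$ of the remaining components is a nilpotent ideal. The given structure has type $\Gamma$.

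Take a structure of type $\Sigma$. By Lemma \ref{elem}(2) it is the sum of a nilpotent structure and $\nu=V_\Sigma\ltimes|\n|$. Split $\nu=\nu'+\nu''$ by means of a homomorphism $\phi$. Both $\n$ and $V_+$ are nilpotent ideals of $\nu'$, hence so is their sum. Therefore $\nu'$ has type $\Sigma'=\Sigma\cap\ker\phi$. This round takes two steps and sets aside two nilpotent structures. It does not change the action of $V_0$ on $V$.

Choose $\phi$ at random with respect to Haar measure. For each $\gamma\ne0$, the probability that $\phi(\gamma)=0$ is at most $1/2$. So some $\phi$ gives $\dim V_{\Sigma'}/V_0\le\frac12\dim V_\Sigma/V_0$. After at most $\log_2n+1$ rounds we have $V_\Sigma=V_0$. One more application of Lemma \ref{elem}(2) gives $\g_0\ltimes|M|$.

All the structures set aside are covered by Lemma \ref{nilp}. The last assertion follows from Lemma \ref{elem}(4).
\end{proof}

\subsection{The existence theorem}

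\begin{thm}\label{upper}
Let $k$ be an algebraically closed field of any characteristic, and let $\Gamma$ be an abelian group. Every $\Gamma$-graded Lie algebra $\g$ over $k$ has a complete graded disassembling. If $k$ has characteristic zero and $n=\dim\g\ge2$, then
$$\ell_\Gamma(\g)\le3\log_2n+5.$$
\end{thm}

\begin{proof}
Let $x$ be a regular element of the Lie algebra $\g_0$. The generalised eigenspaces of $\ad x$ refine the grading to a grading by $\Gamma\times k$. Its component of degree zero is a Cartan subalgebra of $\g_0$ \cite[Chapter III]{Jac}. We may therefore assume that $\g_0$ is nilpotent. Proposition \ref{reduce} now gives the first assertion.

In characteristic zero, $M$ is a graded direct sum of generalised weight spaces of $\g_0$, and the weights are linear forms vanishing on $[\g_0,\g_0]$ \cite[Chapter II]{Jac}. Choose a homogeneous basis $e_i$ of $M$ adapted to this decomposition, with dual basis $\eta_i$ and weights $\theta_i$. Put $\sigma=\sum\theta_i\wedge\eta_i\otimes e_i$.

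The terms of $\sigma$ span a linear system, since they describe diagonal actions of an abelian algebra. So $\ell_\Gamma(\sigma)\le1$. Subtracting $\sigma$ from $\g_0\ltimes|M|$ gives a semi-direct product in which $\g_0$ acts on $M$ by nilpotent operators. This algebra is nilpotent by Engel's theorem. Hence $\ell_\Gamma(\g_0\ltimes|M|)\le1+\lceil\log_2n\rceil$, and Proposition \ref{reduce} gives the estimate.
\end{proof}

\section{The length of graded disassemblings}\label{grsec}

\subsection{Pauli gradings}
Let $W$ be a $2r$-dimensional space over $\F_3$ with a symplectic form $\omega$, and let $\zeta\in\C$ be a primitive cube root of unity. The products $e_\alpha e_\beta=\zeta^{\omega(\alpha,\beta)}e_{\alpha+\beta}$, for $\alpha,\beta\in W$, define the algebra of matrices of order $3^r$. The $e_\alpha$ with $\alpha\ne0$ span a $W$-graded Lie algebra $\gp(W)\cong\sla_{3^r}(\C)$, with structure constants
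$$c(\alpha,\beta)=\zeta^{\omega(\alpha,\beta)}-\zeta^{-\omega(\alpha,\beta)}.$$
This is the Pauli grading \cite{PZ}.

Let $V$ be the graded space supporting $\gp(W)$. For a subspace $U\subset W$, the space $V_U$ is a subalgebra for \emph{every} graded structure on $V$. Say that a graded structure has \emph{rank at least $s$} if, for some non-degenerate $U$ of dimension $2s$, its restriction to $V_U$ is graded-isomorphic to $\gp(U)$.

\begin{lem}\label{rank}
Suppose that a linear system spanned by graded structures $\mu_1,\dots,\mu_q$ on $V$ contains a structure of rank at least $s\ge2$. Then some $\mu_i$ has rank at least $s-1$.
\end{lem}

\begin{proof}
Restrict to the corresponding $V_U$, and let $L$ be the restricted system. Since $H^2(\gp(U),\gp(U))=0$, every graded $2$-cocycle is the coboundary of a map of degree zero. So the orbit of $\gp(U)$ under diagonal matrices is open in the variety of graded structures (cf. \cite{NR}). It therefore contains the generic point of $L$.

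Consequently the structure constants of $\lambda\in L$, viewed as linear forms in $\lambda$, are $c(\alpha,\beta)f_\alpha f_\beta/f_{\alpha+\beta}$, with non-zero $f_\alpha$ in the algebraic closure of $\C(L)$. In particular, if $\omega(\alpha,\beta)\ne0$, then
$$g(\alpha,\beta)=f_\alpha f_\beta/f_{\alpha+\beta}$$
is a non-zero linear form on $L$. For such $\alpha,\beta$ we have
$$f_\alpha^3=g(\alpha,\beta)\,g(\alpha,\beta+\alpha)\,g(\alpha,\beta+2\alpha).$$

For a hyperplane $H\subset L$ and $0\ne\alpha\in U$, put $v_H(\alpha)=\frac13\ord_H f_\alpha^3$. Then
\begin{equation}\label{val}
v_H(\alpha)\ge0,\qquad\sum_Hv_H(\alpha)=1,
\end{equation}
and
\begin{equation}\label{sub}
v_H(\alpha)+v_H(\beta)-v_H(\alpha+\beta)\in\{0,1\}\quad\text{if }\omega(\alpha,\beta)\ne0.
\end{equation}

Let $\phi_H=v_H\bmod\Z$, and put $\phi_H(0)=0$. We claim that $\phi_H:U\to\frac13\Z/\Z$ is a homomorphism. By (\ref{sub}) it is additive on non-orthogonal pairs. Suppose that $\alpha,\beta$ are orthogonal and that $\alpha,\beta,\alpha+\beta$ are non-zero. Three hyperplanes do not cover $U$, so some $\gamma$ is orthogonal to none of these three vectors. Computing $\phi_H(\alpha+\beta+\gamma)$ in two ways gives additivity for $\alpha,\beta$. The case $\beta=\alpha$ gives $\phi_H(-\alpha)=-\phi_H(\alpha)$, which proves the claim.

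If $\phi_H\ne0$, then $\sum_\alpha v_H(\alpha)\ge\frac{|U|}3(\frac13+\frac23)=\frac{|U|}3$. By (\ref{val}), the sum over all $H$ and $\alpha$ is $|U|-1$. So at most two of the $\phi_H$ are non-zero. Their sum is zero, again by (\ref{val}). Hence their common kernel has codimension at most one, and contains a non-degenerate subspace $U'$ of dimension $2s-2$.

For $0\ne\alpha\in U'$ all $v_H(\alpha)$ are integers. So exactly one hyperplane $H(\alpha)$ has $v_H(\alpha)\ne0$. If $\alpha,\beta\in U'$ are non-orthogonal, then (\ref{sub}) gives $H(\alpha+\beta)\in\{H(\alpha),H(\beta)\}$. Say $H(\alpha+\beta)=H(\alpha)$. The same rule then gives $H(2\alpha+\beta)=H(\alpha)$ and
$$H(\beta)=H(3\alpha+\beta)=H(\alpha).$$
Any two non-zero vectors of $U'$ are both non-orthogonal to some third vector of $U'$. So $H(\alpha)$ does not depend on $\alpha$.

Thus all $f_\alpha$ with $\alpha\in U'$ are constant multiples of one linear form $h$. Some $\mu_i$ has $h(\mu_i)\ne0$, and its restriction to $V_{U'}$ is graded-isomorphic to $\gp(U')$.
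\end{proof}

\subsection{The order of growth}

\begin{thm}\label{graded}
The graded Lie algebra $\gp(W)\cong\sla_{3^r}(\C)$ has graded length at least $r$. Consequently, for $n\ge2$, the maximum of $\ell_\Gamma(\g)$ over all abelian groups $\Gamma$ and all $\Gamma$-graded complex Lie algebras of dimension at most $n$ lies between $\lfloor\log_9(n+1)\rfloor$ and $3\log_2n+5$.
\end{thm}

\begin{proof}
A structure of rank at least $1$ is not solvable, so its length is at least $1$. By Lemma \ref{rank} and induction, a structure of rank at least $s$ has graded length at least $s$. Now use $\dim\gp(W)=9^r-1$ and Theorem \ref{upper}.
\end{proof}

\section{Lie algebras over fields of Laurent series}\label{laurent}

\subsection{Statement of the result}
Let $(a,b)_3$ denote the symbol algebra with generators $u,v$ and relations $u^3=a$, $v^3=b$, $uv=\zeta vu$. Put
$$D_r=(t_1,t_2)_3\otimes(t_3,t_4)_3\otimes\dots\otimes(t_{2r-1},t_{2r})_3.$$
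For a central simple algebra $A$, we write $\sla(A)$ for the Lie algebra of its elements of reduced trace zero.

\begin{thm}\label{main}
Let $K_0=\bigcup_j\C((t_1))\cdots((t_j))$.
\begin{enumerate}
\item Every Lie algebra over $K_0$ can be completely disassembled.
\item The length of the simple Lie algebra $\sla(D_r)$ over $K_0$ tends to infinity with $r$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of \emph{(1)}]
By Levi's theorem and Lemma \ref{elem}(2),(4), it suffices to treat $\g=\s\ltimes|M|$ with $\s$ semi-simple. Such an algebra is a $K_0$-form of a complex algebra $\g_\C=\s_\C\ltimes|M_\C|$. It is defined by a class in $H^1(K_0,G)$, where $G$ is the reductive group of automorphisms of $\g_\C$ preserving both summands.

By \cite[Theorem 1.1]{CGR}, there is a finite subgroup $S\subset G(\C)$ such that $H^1(E,S)\to H^1(E,G)$ is surjective for every field $E\supset\C$. The absolute Galois group of $K_0$ is abelian. So $\g$ is the twist of $\g_\C$ by a homomorphism onto a finite abelian subgroup $\Phi\subset G(\C)$.

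The eigenspaces of $\Phi$ grade $\g_\C$, and Theorem \ref{upper} gives a complete graded disassembling. All its terms are $\Phi$-invariant, so they can be twisted by the same homomorphism. Twisting preserves sums, the Jacobi identity and lieons.
\end{proof}

The rest of the section proves (2). The argument of Section \ref{grsec} has to be replaced, because no subspace of $V$ is now a subalgebra for all the structures that may occur.

\subsection{Heavy simple algebras}
It suffices to prove (2) over a larger field. Let $\Lambda$ be the direct sum of countably many copies of the localisation $\Z_{(3)}$, ordered by the sign of the last non-zero coordinate. Let $K\supset K_0$ be the field of Hahn series over $\C$ with exponents in $\Lambda$.

The field $K$ is henselian. Its finite extensions $E$ correspond to the groups $\Lambda\subset\Lambda_E\subset\Lambda\otimes\Q$ with $\Lambda_E/\Lambda$ finite, and $\mathrm{Gal}(E/K)$ is dual to $\Lambda_E/\Lambda$. So the absolute Galois group of $K$ is an abelian pro-$3$ group. In particular, $E$ has no quadratic extensions and $\Br(E)$ is $3$-primary. Let $d(E)$ be the least number of generators of $\mathrm{Gal}(E/K)$.

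Write $D=D_r$, and let $V$ be the space supporting $\sla(D)$, of dimension $n=9^r-1$.

\begin{lem}\label{index}
For every finite extension $E/K$ we have $\ind D_E\ge3^{r-d(E)}$.
\end{lem}

\begin{proof}
We have $E^*/E^{*3}=\Lambda_E/3\Lambda_E$, and the class of $D_E$ depends only on the bivector $\sum t_{2i-1}\wedge t_{2i}$ in this space. The kernel of $\Lambda/3\Lambda\to\Lambda_E/3\Lambda_E$ has dimension at most $d(E)$. So the bivector has rank $2s$ with $s\ge r-d(E)$. Hence $D_E$ is equivalent to a product of $s$ symbols whose $2s$ entries have independent values modulo $3\Lambda_E$. Such a product is a division algebra of degree $3^s$; see \cite[Chapter 9]{TW}.
\end{proof}

\begin{defi}
A Lie algebra over a finite extension $E$ of $K$ is \emph{heavy} if it is isomorphic to $\sla(A)$ with $A$ Brauer-equivalent to $D_E$. A Lie structure is \emph{$m$-massive} if it has a heavy subalgebra over some extension $E$ of its field of definition with $d(E)\le m$.
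\end{defi}

Note that $\sla(A)\cong\sla(A^{\mathrm{op}})$. We shall prove the following.

\begin{proc}\label{step}
For every $m$ there exist $m'$ and $r_0$ with the following property. If $r\ge r_0$, and an $m$-massive structure on $V$ is a sum of mutually compatible structures, then one of the summands is $m'$-massive.
\end{proc}

From now on $m$ is fixed, and $r$ is sufficiently large in terms of $m$. A quantity is \emph{bounded} if it is bounded by a function of $m$ alone. The letter $c$ denotes bounded positive constants, which may differ from one occurrence to the next.

An extension $E/K$ is \emph{small} if $d(E)$ is bounded. Its degree need not be bounded. An extension of bounded degree of a small extension is small, and so is a compositum of boundedly many small extensions. \emph{Massive} means $m'$-massive for a bounded $m'$. By Lemma \ref{index}, over a small extension $D$ has index at least $3^r/c$, and heavy algebras have dimension at least $n/c$.

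\begin{lem}\label{nested}
Let $\s\subset\s'$ be absolutely simple Lie algebras over a small extension $E$, with dimensions between $n/c$ and $n$. If one of them is heavy, then the other becomes heavy over a small extension.
\end{lem}

\begin{proof}
Both algebras are classical of large rank. Their natural modules $T,T'$ over $\overline K$ have dimensions between $3^r/c$ and $c\,3^r$. Since $E$ has no quadratic extensions, the isomorphism classes of $T$ and $T'$ are Galois-stable. So the natural representations descend to homomorphisms $\s\to B$ and $\s'\to B'$ into central simple $E$-algebras.

In type $A$ we have $\s=\sla(B)$. In the other types $B$ has an involution of the first kind, so it is split, because $\Br(E)$ is $3$-primary. The same applies to $\s'$.

By Weyl's dimension formula, a non-trivial irreducible $\s$-module other than $T$ and $T^*$ has dimension at least $(\dim T)^2/4$. This exceeds $\dim T'$. After replacing $T$ by $T^*$ and $B$ by $B^{\mathrm{op}}$ if necessary, $T$ therefore occurs in $T'$, with a bounded multiplicity $j$.

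The projector $\varepsilon$ onto this isotypic component lies in $B'$. By the double centraliser theorem, $\varepsilon B'\varepsilon\cong B\otimes B''$ with $\deg B''=j$. Over an extension of degree at most $j$, the algebras $B$ and $B'$ become equivalent. One of them is equivalent to $D$ or $D^{\mathrm{op}}$, which is still non-split. Hence both Lie algebras have type $A$ and are heavy over this extension.
\end{proof}

\begin{lem}\label{subalg}
Let $\sla(A)$ be a heavy algebra of dimension at most $n$ over a small extension, and let $\ga$ be a subalgebra.
\begin{enumerate}
\item If $\ga$ is proper, then its codimension is at least $n/c$.
\item If $\dim\ga\ge\frac12\dim\sla(A)$, then $\ga$ is massive.
\end{enumerate}
\end{lem}

\begin{proof}
Write $A=\End_{D'}(P)$, where $D'$ is a division algebra. Put $\delta=\deg D'$ and $N=\deg A$, so that $3^r/c\le\delta\le N\le3^r$. Choose a composition series of $P$ under the joint action of $\ga$ and $D'$.

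(1) If the series has at least two factors, then $\ga$ lies in a parabolic subalgebra of codimension at least $\delta^2$. Otherwise $P$ is an isotypic semi-simple $\ga$-module, and $\ga$ generates a simple unital subalgebra $B\subset A$. If $B\ne A$, then $\dim B\le N^2/2$ by the double centraliser theorem. If $B=A$, then $\ga$ is a form of a proper irreducible subalgebra of $\sla_N$. Such a subalgebra has dimension at most $N(N+1)/2$ \cite{Dyn}.

(2) The kernel of the action of $\ga$ on the composition factors has dimension at most $(N^2-\delta^2)/2$. So the image has dimension at least $(\delta^2-1)/2$. It is reductive, with centre of dimension at most $N$. Hence a Levi subalgebra $\mathfrak l\subset\ga$ has dimension at least $n/c$.

Let $\s_j$ be the simple factors of $\mathfrak l$ over $\overline K$, and let $N_j\ge2$ be the least dimension of a faithful $\s_j$-module. Since $\mathfrak l$ has a faithful module of dimension $N$, we have $\sum N_j\le N$. Also $\dim\s_j\le N_j^2$. Therefore
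$$\dim\mathfrak l\le N\max_j\sqrt{\dim\s_j},$$
and some $\s_j$ has dimension at least $n/c$. This factor has boundedly many Galois conjugates, so it is defined over a small extension. Apply Lemma \ref{nested}.
\end{proof}

\subsection{Semi-simple quotients of a linear system}\label{quot}
Let $L$ be a linear system on $V$, defined over a small extension $E$. On $\PP(L)$, the bundle
$$\cL=V\otimes\cO(-1)$$
is a sheaf of Lie algebras, since $\cO(-1)$ is the tautological subbundle of $L\otimes\cO$. Its fibre at $x=[\lambda]$ is a Lie algebra $\g_x$ isomorphic to $\g_\lambda$.

Let $I$ be an ideal of the generic fibre such that the quotient is semi-simple, of dimension $d$. Pull the Killing form of the quotient back to a form $\kappa$ on $V\otimes E(L)$. For $u,v\in V$, the function $\kappa(u,v)$ is homogeneous of degree two. It is a sum of eigenvalues of the polynomial matrix $\ad u\,\ad v$. So it is integral over $E[L]$, and hence is a polynomial.

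Let $\Omega\subset\PP(L)$ be the open set on which $\kappa$ has its generic rank $d$. Over $\Omega$, the quotient $\cS=\cL/\ker\kappa$ is a bundle of Lie algebras with Killing form $\kappa$. Its fibres are therefore semi-simple. The geometric simple factors of these fibres are parametrised by a finite \'etale cover $Y\to\Omega$, namely the spectrum of the centroid of $\cS$.

Call a point $x\in\Omega(E)$ \emph{good} if $d>0$, all points of $Y$ above $x$ are $E$-rational, and the corresponding factors are heavy. By Levi's theorem, $\g_x$ is then massive.

\subsection{Pencils}
The next lemma is the main step. It shows that along a line the Brauer class of a heavy factor becomes constant over a small extension.

\begin{lem}\label{line}
Let $\Pi\subset\PP(L)$ be a line over $E$, and let $Y_0$ be a connected component of the part of $Y$ above $\Pi\cap\Omega$. Suppose that $Y_0$ has an $E$-point $y_0$ whose factor is heavy, of dimension $N^2-1$. Let $\pi:X\to\Pi$ be the smooth projective model of $Y_0$. Then the degree of $\pi$ and the genus of $X$ are bounded, and the following hold over a small extension.
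\begin{enumerate}
\item There is an Azumaya algebra $\cA$ of degree $N$ on $X$, Brauer-equivalent to $D$, such that the factor at each $y\in Y_0$ is $\sla(\cA_y)$.
\item The projection onto these factors extends to a homomorphism of sheaves of Lie algebras $\cL|_\Pi\to\pi_*\sla(\cA)$. Its cokernel has length at most $N^2-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The degree of $Y_0$ over $\Pi\cap\Omega$ is at most $n/(N^2-1)$, which is bounded. All factors along $Y_0$ have type $A_{N-1}$. Their two irreducible representations of dimension $N$ define an \'etale double cover of $Y_0$. Over this cover the factors have the form $\sla(\mathcal B)$ for an Azumaya algebra $\mathcal B$, and the deck transformation carries $\mathcal B$ to $\mathcal B^{\mathrm{op}}$ (cf. \cite[Section 26]{KMRT}).

There is an $E$-point $z_0$ above $y_0$ with $\mathcal B_{z_0}$ equivalent to $D_E$. Let $Z$ be the component of the cover through $z_0$. It is geometrically connected. For the moment, let $\pi:X\to\Pi$ denote the smooth projective model of $Z$. We shall see that $Z=Y_0$. Let $A$ be the generic fibre of $\mathcal B$ on $Z$, and let $\rho:\pi^*\cL\to A$ be the natural map.

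\smallskip\noindent\emph{An order.} For a local section $u$ of $\pi^*\cL$, the eigenvalues of $\ad u$ are integral. They include the differences of the eigenvalues of $\rho(u)$. Since $\rho(u)$ has trace zero, its eigenvalues are integral too. By the Poincar\'e--Birkhoff--Witt theorem, the associative $\cO_X$-algebra generated by the image of $\rho$ is then coherent. So it lies in a maximal order $\cA\subset A$, which agrees with $\mathcal B$ over $Z$. Write $\cA=\cO_X\oplus\cA^0$, where $\cA^0$ is the kernel of the reduced trace.

\smallskip\noindent\emph{The genus is bounded.} Let $t$ be an affine coordinate on $\Pi$. The embeddings of $E(X)$ into $\overline{E(t)}$ over $E(t)$ correspond to distinct pairs consisting of a simple factor and one of its two representations. The associated cubic forms $u\mapsto\operatorname{tr}\rho(u)^3$ are distinct. Indeed, they are non-zero, different factors give forms on different simple quotients, and dual representations give opposite forms.

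Hence for a general $u\in V\otimes E$ the function $w=\Trd\rho(u)^3$ generates $E(X)$ over $E(t)$. It is a section of $\pi^*\cO(3)$. So its minimal polynomial has degree $\deg\pi$ in $w$ and at most $3\deg\pi$ in $t$. Thus $X$ is birational to a plane curve of bounded degree.

\smallskip\noindent\emph{The ramification is bounded.} The map $V\otimes\pi^*\cO(-1)\to\cA^0$ is generically surjective. Hence
$$\deg\cA=\deg\cA^0\ge-(N^2-1)\deg\pi.$$
Let $e_z$ be the ramification index of $A$ at a closed point $z\in X$. Since the residue fields have characteristic zero, the different of $\cA$ at $z$ is the $(e_z-1)$-st power of its radical \cite{Rei,TW}. This gives the discriminant formula
$$-2\deg\cA=N^2\sum_z\Bigl(1-\frac1{e_z}\Bigr)\deg z.$$
So $A$ is ramified at no more than $4\deg\pi$ geometric points.

\smallskip\noindent\emph{The class becomes constant.} Remove from $X$ the ramified points and one fibre of $\pi$ that does not contain $z_0$. We obtain an affine curve $U\ni z_0$ with $[A]\in\Br(U)$. By Tsen's theorem $A$ is split by a finite extension of $E$. So its order is a power $\nu$ of $3$, and $[A]$ comes from a class $a\in H^2(U,\Z/\nu)$. Here we identify $\Z/\nu$ with the $\nu$-th roots of unity.

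Put $\overline U=U\times_E\overline K$. Then $H^2(\overline U,\Z/\nu)=0$, and $H^1(\overline U,\Z/\nu)\cong(\Z/\nu)^b$ with $b$ bounded, by the two preceding steps. The Hochschild--Serre spectral sequence gives an exact sequence
$$H^2(E,\Z/\nu)\to H^2(U,\Z/\nu)\to H^1\bigl(E,H^1(\overline U,\Z/\nu)\bigr).$$
A cocycle representing the image of $a$ defines an affine action on $(\Z/\nu)^b$. This is a homomorphism from $\mathrm{Gal}(\overline K/E)$ onto a $3$-subgroup of $GL_{b+1}(\Z/\nu)$.

The number of generators of such a subgroup is bounded in terms of $b$, independently of $\nu$. This is because a Sylow pro-$3$ subgroup of $GL_{b+1}(\Z_3)$ has finite rank \cite[Chapter 5]{DDMS}. So the kernel of the homomorphism defines a small extension $E'$. Over $E'$ the cocycle vanishes, and $a$ comes from $H^2(E',\Z/\nu)$. Evaluation at $z_0$ shows that $A$ becomes equivalent to $D$ over $E'(X)$.

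\smallskip\noindent\emph{The double cover splits.} Suppose that $Z\to Y_0$ has degree two. The deck transformation changes the sign of $[A]$ and fixes $[D]$. So $2[D]=0$ over $E'(X)$, and hence over $E'$, because $X$ has a rational point. This is impossible, since $D_{E'}$ is non-split of exponent $3$. Thus $Z=Y_0$.

\smallskip\noindent\emph{The cokernel.} Over $E'$, choose again a maximal order $\cA$ containing the image of $\rho$. The class of $A$ is now unramified, so $\cA$ is an Azumaya algebra. This proves (1).

The trace form identifies $\sla(\cA)=\cA^0$ with its dual, so this bundle has degree zero. By the Riemann--Roch theorem,
$$\chi(\pi_*\cA^0)=(N^2-1)(1-g(X))\le N^2-1.$$
The image $\mathcal Q$ of $\cL|_\Pi$ has full rank in $\pi_*\cA^0$. As a quotient of $\cO(-1)^n$ on a projective line, it satisfies $H^1(\mathcal Q)=0$. Hence $\chi(\mathcal Q)\ge0$, and the cokernel has length $\chi(\pi_*\cA^0)-\chi(\mathcal Q)\le N^2-1$.
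\end{proof}

\begin{cor}\label{pencil}
Let $\Pi$ be a line over $E$ through a good point.
\begin{enumerate}
\item Each $E$-point of $\Pi\cap\Omega$ becomes good over a small extension.
\item The number of $E$-points of $\Pi$ outside $\Omega$ is bounded.
\item Of any two distinct $E$-points $x_1,x_2\in\Pi$, at least one has massive $\g_{x_i}$.
\end{enumerate}
\end{cor}

\begin{proof}
The cover $Y$ has bounded degree, and each of its components above $\Pi\cap\Omega$ contains a point above the good point. So Lemma \ref{line} applies to all these components over one small extension. This gives (1).

(2) Let $\mathcal M$ be the direct sum of the sheaves $\pi_*\sla(\cA)$ over all components. It has rank $d$. The cokernel of $\cL|_\Pi\to\mathcal M$ has length at most $n$, and $\kappa$ is the pull-back of the Killing form of $\mathcal M$. By the Riemann--Hurwitz formula, the maps $\pi$ have boundedly many branch points.

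Let $x\notin\Omega$ be an $E$-point that is not a branch point. Over a small extension, the fibre $\mathcal M_x$ is a direct sum of heavy algebras. The image of $\g_x$ is a proper subalgebra of it, since otherwise $\kappa$ would have rank $d$ at $x$. If its projection to some factor is proper, then its codimension is at least $n/c$ by Lemma \ref{subalg}(1). If not, it is a proper subdirect product of simple algebras, and its codimension is at least the dimension of one factor. In both cases $x$ contributes at least $n/c$ to the length of the cokernel. So there are boundedly many such $x$.

(3) Fix one component, and choose points $y_i\in X$ above $x_i$. They are rational over a small extension. Let $\ga_i$ be the image of $\g_{x_i}$ in the heavy algebra $\sla(\cA_{y_i})$. By Lemma \ref{line}(2), the codimensions of $\ga_1$ and $\ga_2$ add up to at most $N^2-1$. So one of the $\ga_i$ is massive, by Lemma \ref{subalg}(2). Its heavy subalgebra lifts to $\g_{x_i}$ by Levi's theorem.
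\end{proof}

\subsection{End of the proof}
A massive structure may be a very degenerate member of a linear system. We now show that the system still has a good point.

\begin{lem}\label{up}
Let $L$ be a linear system over a small extension, with $\dim L\ge2$, that contains a massive structure. Then over a small extension there is an ideal $I$ as in Subsection \ref{quot} for which $\Omega$ has a good point.
\end{lem}

\begin{proof}
Choose a small $E$ over which some member of $L$ contains a heavy algebra $\s$. Consider the scheme of pairs $(\lambda,\varphi)$, where $\lambda\in L$ and $\varphi:\s\to\g_\lambda$ is a non-zero homomorphism. Its projection to $L$ is smooth, because the obstructions to lifting $\varphi$ lie in $H^2(\s,\g_\lambda)=0$. Since $E$ is henselian, the image of its $E$-points is open in the valuation topology. So the points $x\in\PP(L)(E)$ with $\s\subset\g_x$ are Zariski dense.

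First take for $I$ the radical of the generic fibre, and denote the resulting cover by $Y^\circ\to\Omega^\circ$. For $x\in\Omega^\circ$ the kernel of $\kappa$ is solvable, since solvability is a closed condition. So it is the radical of $\g_x$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, each geometric component of $Y^\circ$ is irreducible above a general line. We can therefore choose $x\in\Omega^\circ(E)$ with $\s\subset\g_x$ such that this holds for a general line through $x$.

The algebra $\s$ embeds into a geometric simple factor of the semi-simple quotient of $\g_x$. This factor has dimension at least $n/c$, so it has boundedly many Galois conjugates. After enlarging $E$ to another small extension, the factor corresponds to an $E$-point $y\in Y^\circ$, and it is heavy by Lemma \ref{nested}.

The component of $Y^\circ$ through $y$ is geometrically connected. Now let $I$ be the kernel of the projection onto the factors it parametrises. Then $\Omega\supset\Omega^\circ$, and the new cover $Y$ extends this component. For a general line $\Pi$ over $E$ through $x$, the part of $Y$ above $\Pi\cap\Omega$ is connected and contains $y$. By Lemma \ref{line}(1), all factors above $x$ become rational and heavy over a small extension.
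\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Let $\mu=\mu_1+\dots+\mu_s$ be $m$-massive, and let $L$ be the span of the summands. We allow the summands to be defined over a small extension. If $\dim L=1$, one of them is a non-zero multiple of $\mu$, and we are done. So assume $\dim L\ge2$.

If $s=2$, the assertion follows from Lemma \ref{up} and Corollary \ref{pencil}(3). Applying this case repeatedly, we obtain the assertion whenever $s$ is bounded.

In general, choose a basis of $L$ among the $\mu_i$. Use Lemma \ref{up} to obtain $\Omega$ and a good point $x$. Let $J$ be a minimal subset of the basis such that the projective span $\PP_J$ of $J$ meets $\Omega$. Choose a rational point $x'\in\PP_J\cap\Omega$. By Corollary \ref{pencil}(1), applied to a line through $x$ and $x'$, the point $x'$ becomes good over a small extension.

By minimality, the coordinate hyperplanes of $\PP_J$ do not meet $\Omega$. If $|J|\ge2$, a general line in $\PP_J$ through $x'$ meets these hyperplanes in $|J|$ distinct rational points. Corollary \ref{pencil}(2) now shows that $|J|$ is bounded.

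Thus a massive structure, representing $x'$, is a sum of boundedly many non-zero multiples of the $\mu_i$. By the case already proved, one of these multiples is massive. Hence so is the corresponding $\mu_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\emph{(2)}]
The algebra $\sla(D_r)$ over $K$ is $0$-massive. Put $m_0=0$, and let $m_{j+1}$ be the number $m'$ that Proposition \ref{step} assigns to $m_j$. Fix $h$, and take $r>m_h$ large enough for the proposition to apply to $m_0,\dots,m_{h-1}$.

Consider any disassembling of $\sla(D_r)$ in at most $h$ steps. By following a massive summand at each step, we reach an end term that is $m_j$-massive for some $j\le h$. We may assume that the $m_j$ increase. Then this term contains a simple subalgebra over an extension of $K$, by Lemma \ref{index}. So it is neither zero nor a lieon. Hence $\ell(\sla(D_r))>h$ over $K$, and therefore also over $K_0$.
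\end{proof}

\begin{rmk}
The algebra $\sla(D_r)$ is defined over $\Q(\zeta)(t_1,\dots,t_{2r})$. It is graded by $\F_3^{2r}$, with zero component in degree zero. By Proposition \ref{reduce}, its length over this field is at most $3\log_2n+4$. So these simple algebras have finite but unbounded lengths over every field between $\Q(\zeta)(t_1,t_2,\dots)$ and $K$, for example over $\C(t_1,t_2,\dots)$.
\end{rmk}

\section{Some problems and perspectives}\label{problems}

{\bf Ungraded complex and real Lie algebras.} Is the length bounded over $\C$, or over $\R$? Both of our lower bounds follow a large simple subalgebra through the disassembling. A grading protects this subalgebra in Section \ref{grsec}, and a Brauer class protects it in Section \ref{laurent}. Neither is available over $\C$, where the classical simple algebras have bounded length. Nilpotent algebras of large class are a natural place to look for a different obstruction.

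{\bf Rate of growth.} The proof of Theorem \ref{main}(2) is effective in principle, but the lower bound it gives grows very slowly. What is the order of growth of $\ell(\sla(D_r))$?

{\bf Positive characteristic.} Does the logarithmic bound of Theorem \ref{upper} hold over algebraically closed fields of positive characteristic? By Proposition \ref{reduce}, it suffices to treat abelian extensions of nilpotent algebras. We also do not know whether every Lie algebra over a finite field can be completely disassembled.

\end{document}
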